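# Decomposing multitwists by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher and Vellis proved that a Dehn multitwist around a planar Cantor set of Assouad dimension less than one is a composition of bi-Lipschitz maps of arbitrarily small distortion. We give a short proof in which one explicit formula replaces their geometric construction. The proof uses only that the twisting rings are disjoint and have finitely many shapes. It therefore also proves their conjecture that the dimension hypothesis can be replaced by uniform disconnectedness, and it shows that $O(1/\varepsilon)$ factors of distortion $1+\varepsilon$ suffice.

## 1. Introduction

### Known results

The decomposition problem asks whether, for every $\varepsilon>0$, each bi-Lipschitz homeomorphism of the plane or sphere is a finite composition of $(1+\varepsilon)$-bi-Lipschitz homeomorphisms. Freedman and He [FH] treated the logarithmic spiral; see [GM] and [AIPS] for sharp bounds on the number of factors. Fletcher and Markovic [FM] treated $C^1$ diffeomorphisms of spheres, using bi-Lipschitz paths. David, Romney and Schul [DRS] factored arbitrary bi-Lipschitz homeomorphisms of the sphere outside a set of small measure.

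Fletcher and Vellis [FV] associate to each uniformly disconnected Cantor set $X\subset\mathbb C$ a map $f$ made of infinitely many nested Dehn twists. Their main theorem [FV, Theorems 1.4 and 7.1] says that $f$ decomposes, and is joined to the identity by a bi-Lipschitz path, if the Assouad dimension satisfies $\dim_A X<1$. They note that this hypothesis is unnecessary for round rings and in a family of self-similar examples. They conjecture that uniform disconnectedness always suffices. I know of no other proof of their theorem and no earlier proof of their conjecture.

### New results

Fix $0<\rho<1$, and put
$$A=\{\rho\le |z|\le 1\},\qquad \beta(r)=\frac{1-r}{1-\rho},\qquad \tau_t(z)=e^{2\pi i t\beta(|z|)}z\quad(z\in A).$$
Thus $\tau_1$ is the standard Dehn twist of $A$. Fix also finitely many smooth embeddings $A\to\mathbb C$, called *models*.

A *ring* is a set $R=g_R(A)$ with a given parametrization $g_R=\phi\circ g$, where $g$ is a model and $\phi$ is a similarity. Its *twist* $T_R$ equals $g_R\circ\tau_1\circ g_R^{-1}$ on $R$ and is the identity elsewhere. The *multitwist* of a family of pairwise disjoint rings equals $T_R$ on each ring $R$ of the family and is the identity elsewhere.

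A *$C$-path* is a family $(F_t)_{0\le t\le1}$ of homeomorphisms of $\mathbb C$ with $F_0=\mathrm{id}$ and
$$|F_t(x)-F_t(y)|\le e^{C|t-s|}\,|F_s(x)-F_s(y)|\qquad\text{for all }x,y,s,t. \tag{1}$$
Inequality (1) says that every $F_t\circ F_s^{-1}$ is $e^{C|t-s|}$-bi-Lipschitz. The path is *supported* in a set if every $F_t$ is the identity outside that set.

**Theorem.** *There is a constant $C$, depending only on $\rho$ and the models, with the following property. Let $f$ be the multitwist of any family of pairwise disjoint rings contained in a closed round disc $B$. Then there is a $C$-path supported in $B$ with $F_1=f$.*

*Consequently, for every $\varepsilon>0$, the map $f$ is a composition of $N=\lceil C/\log(1+\varepsilon)\rceil$ homeomorphisms that are $(1+\varepsilon)$-bi-Lipschitz, namely the maps $F_{j/N}\circ F_{(j-1)/N}^{-1}$.*

**Corollary.** *Theorems 1.4 and 7.1 of [FV] hold for every uniformly disconnected Cantor set $X\subset\mathbb C$, and in particular whenever $\dim_A X<1$.*

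The order $1/\varepsilon$ of $N$ is optimal for $f\ne\mathrm{id}$, since $N$ factors produce distortion at most $(1+\varepsilon)^N$.

### Method

We keep the outline of [FV]. First we unwind one twist while moving everything at least $p$ levels below it rigidly. Then we treat each residue class of levels modulo $p$ separately.

The difficulty is in the first step. In [FV] the dimension hypothesis is used to gather small pieces of $X$, one cluster at a time, into a round disc where they can be rotated. This needs a collapsing procedure with convex hulls, paths on triangulations, and interpolation in annuli.

We gather nothing. We take a smooth unwinding and make it rigid on the small pieces by formula (4) below. The formula uses an average of cutoffs over many levels, a variant of the familiar logarithmic cutoff trick.

No lemma of [FV] is used. Besides calculus, the Arzelà–Ascoli theorem and basic plane topology, we need only the classical smooth Schoenflies theorem: *every smooth embedding of a round circle in the plane extends to a diffeomorphism of the plane.*

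Throughout the proof of the Theorem, all constants, including those in $O(\cdot)$, depend only on $\rho$ and the models.

## 2. An averaged cutoff

For a ring $R$, let $V_R$ be its *hole*, the bounded component of $\mathbb C\setminus R$. Let $\Delta_R=R\cup V_R$ be its *disc*.

We may assume that $g_R$ maps the circle $|z|=\rho$ onto $\partial V_R$. If it does not, precompose the model with $re^{i\theta}\mapsto(1+\rho-r)e^{-i\theta}$. This map commutes with $\tau_1$, so $T_R$ is unchanged.

In Sections 2 and 3, $\mathcal R$ is a **finite** family of pairwise disjoint rings. The discs of two such rings are disjoint unless one disc lies in the hole of the other ring. The *depth* of $Q\in\mathcal R$ is the number of rings of $\mathcal R$ whose holes contain $Q$. Distinct rings of equal depth have disjoint discs. We say that $Q$ is *$m$ levels below* $R$ if $Q\subset V_R$ and their depths differ by $m$.

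The compact set $\overline{V_R}$ lies in the interior of $\Delta_R$, and there are finitely many models. So there is a constant $q<1$ with $\operatorname{diam}V_R\le q\operatorname{diam}R$ for all rings. Hence
$$\operatorname{diam}Q\le q^m\operatorname{diam}R\qquad\text{if $Q$ is $m$ levels below $R$.}\tag{2}$$

**Lemma 1.** *There is a constant $M$ such that, for every $R\in\mathcal R$ and $n\ge1$, there is a smooth map $u:\mathbb C\to\mathbb C$ with compact support in $V_R$ satisfying:*

*(a) $|u|\le (M/n)\operatorname{diam}R$;*

*(b) for each $z$ there is $\sigma\in[0,1]$ with $\|Du(z)-\sigma I\|\le M/n$;*

*(c) $z-u(z)$ is constant on the hole of each ring $n$ levels below $R$.*

*Proof.* For each model ring, choose a point in its hole and a smooth function $\mathbb C\to[0,1]$ that equals $1$ on its hole and $0$ outside its disc. Transporting these by similarities gives a point $c_Q$ and a function $\chi_Q$ for every $Q\in\mathcal R$. Put
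$$u_Q(z)=\chi_Q(z)(z-c_Q).$$
Then $|u_Q|\le\operatorname{diam}Q$, and $\|Du_Q\|=O(1)$ by scale invariance. Also $Du_Q=I$ on $V_Q$, and $Du_Q=0$ outside $\Delta_Q$. Define
$$u=\frac1n\sum_{m=1}^n\ \sum_{Q\text{ is $m$ levels below }R}u_Q. \tag{3}$$

A point $z$ lies in at most one disc of each level. So (2) gives $|u(z)|\le\frac1n\sum_{m\ge1}q^m\operatorname{diam}R$, which proves (a).

Since the rings are disjoint, $z$ lies in at most one ring. Thus, with at most one exception, each $Du_Q(z)$ in the sum is $0$ or $I$, and at most $n$ of them are $I$. This proves (b).

On the hole of a ring $n$ levels below $R$, exactly $n$ terms contribute: those of that ring and of the rings between it and $R$. Each equals $z-c_Q$. So $z-u(z)$ is the average of these $n$ points $c_Q$, which proves (c). ∎

## 3. Unwinding one twist

**Lemma 2.** *There are constants $p\in\mathbb N$ and $C_0$ with the following property. For each $R\in\mathcal R$ there is a $C_0$-path $(h_t)$, supported in $\Delta_R$, such that $h_1=T_R$ and every $h_t$ is an isometry on $\Delta_Q$ whenever $Q$ is at least $p$ levels below $R$.*

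*Proof.* The statement is invariant under applying a similarity to the whole family. So we may assume that $g_R=g$ is a model. Write $V=V_R$.

**Step 1: a smooth loop.** By the Schoenflies theorem, choose once for each model a diffeomorphism $G$ of $\mathbb C$ that agrees with $g$ on $|z|=\rho$. Put
$$K_t(z)=G\big(e^{2\pi it}G^{-1}(z)\big).$$
These are orientation-preserving diffeomorphisms of $\mathbb C$ with
$$K_0=K_1=\mathrm{id},\qquad K_t(V)=V,\qquad K_t=g\circ\tau_t\circ g^{-1}\ \text{ on }\partial V.$$
Write the derivative as $DK_t(w)\xi=a\xi+b\bar\xi$. Here $a$ and $b$ are smooth complex functions of $(t,w)$, and $|a|>|b|$. So the rotation part of the derivative,
$$\omega_t(w)=a/|a|,$$
is smooth in $(t,w)$, and $\omega_0=\omega_1=1$.

**Step 2: making the loop rigid.** Take $u$ from Lemma 1, with $n$ to be chosen, and define
$$\boxed{\ \widetilde K_t(z)=K_t(w)+\omega_t(w)\,u(z),\qquad w=z-u(z).\ }\tag{4}$$
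Three properties are immediate.

- $\widetilde K_0=\widetilde K_1=\mathrm{id}$.
- $\widetilde K_t=K_t$ outside a compact subset of $V$.
- On the hole of a ring $n$ levels below $R$, the point $w$ is a constant $c$. There $\widetilde K_t(z)=K_t(c)+\omega_t(c)(z-c)$, which is an isometry.

We show that $\widetilde K_t$ is a diffeomorphism when $n$ is large. Let $z\in\overline V$. By Lemma 1(a), $w$ lies in a compact set $W$ that depends only on the models. On $[0,1]\times W$, the quantities $DK_t$, $\omega_t$, $D\omega_t$ and their $t$-derivatives are $O(1)$. On the same set, $|a|-|b|\ge\kappa$ for a constant $\kappa\in(0,1]$.

Let $|\xi|=1$ and put $\eta=Du(z)\xi$. The chain rule gives
$$D\widetilde K_t(z)\xi=DK_t(w)(\xi-\eta)+\omega_t(w)\,\eta+u(z)\,D\omega_t(w)(\xi-\eta). \tag{5}$$
By Lemma 1, $u(z)=O(1/n)$ and $\eta=\sigma\xi+O(1/n)$ with $\sigma\in[0,1]$. Hence
$$D\widetilde K_t(z)\xi=\big((1-\sigma)|a|+\sigma\big)\,\omega_t(w)\,\xi+(1-\sigma)\,b\,\bar\xi+O(1/n).$$
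The sum of the first two terms has modulus at least $(1-\sigma)(|a|-|b|)+\sigma\ge\kappa$. Fix a constant $n$ so large that the error is at most $\kappa/2$ for every model. Then
$$|D\widetilde K_t(z)\xi|\ge\kappa/2,\qquad |\partial_tD\widetilde K_t(z)\xi|=O(1)\qquad(z\in\overline V,\ |\xi|=1). \tag{6}$$
The second bound follows by differentiating (5) in $t$, since $w$, $\eta$ and $u$ do not depend on $t$.

Thus $\widetilde K_t$ is a local diffeomorphism of $\mathbb C$ that agrees with $K_t$ outside a compact set. It is therefore proper, hence a covering map, hence a diffeomorphism. It preserves $V$ because it agrees with $K_t$ on $\mathbb C\setminus V$.

**Step 3: the path.** Define
$$h_t=\begin{cases}\widetilde K_t&\text{on }V,\\ g\circ\tau_t\circ g^{-1}&\text{on }R,\\ \mathrm{id}&\text{outside }\Delta_R.\end{cases}$$
The three maps preserve their respective pieces and agree on the common boundaries. So $h_t$ is a homeomorphism, with $h_0=\mathrm{id}$ and $h_1=T_R$. The isometry assertion holds with $p=n+1$, since each disc at least $n+1$ levels below $R$ lies in a hole $n$ levels below $R$.

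It remains to check (1). There is a constant $C_0$ such that
$$\big|\partial_t\log|Dh_t(z)\xi|\big|\le C_0\qquad(z\notin\partial R,\ |\xi|=1).$$
On $V$ this follows from (6). On $R$ it follows from smoothness and compactness, and elsewhere it is trivial. Integrating in $t$ gives $|Dh_t(z)\xi|\le e^{C_0|t-s|}|Dh_s(z)\xi|$.

So the continuous, piecewise smooth map $h_t\circ h_s^{-1}$ has derivative of norm at most $e^{C_0|t-s|}$ off the two smooth curves $\partial R$. Integrate along segments transverse to $\partial R$, which are dense among all segments. This shows that $h_t\circ h_s^{-1}$ is $e^{C_0|t-s|}$-Lipschitz, which is (1). ∎

## 4. Unwinding all twists

Rigidity lets us compose paths without increasing the constant.

**Lemma 3.** *Let $(F_t)$ and $(h_t)$ be $C_0$-paths. Suppose $(h_t)$ is supported in a closed set $\Delta$ on which every $F_t$ is an isometry. Then $P_t=F_t\circ h_t$ is a $C_0$-path.*

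*Proof.* If $x,y\in\Delta$, then $|P_t(x)-P_t(y)|=|h_t(x)-h_t(y)|$, because $h_t(\Delta)=\Delta$. On $\overline{\mathbb C\setminus\Delta}$ we have $P_t=F_t$. So (1) holds when both points lie in $\Delta$, and when both lie in $\overline{\mathbb C\setminus\Delta}$.

If $x\in\Delta$ and $y\notin\Delta$, the segment from $P_s(x)$ to $P_s(y)$ contains a point $P_s(z)$ with $z\in\partial\Delta$. Adding the inequalities (1) for the pairs $(x,z)$ and $(z,y)$ gives (1) for $(x,y)$. ∎

**Proof of the Theorem.**

*Finite families.* Fix a residue class modulo $p$. List the rings whose depth is in this class as $R_1,\dots,R_m$, in order of nondecreasing depth. Let $\Delta_j$ be the disc of $R_j$, and let $(h^j_t)$ be its path from Lemma 2. Put
$$F^0_t=\mathrm{id},\qquad F^j_t=F^{j-1}_t\circ h^j_t.$$

We claim that $(F^j_t)$ is a $C_0$-path and that $F^j_t$ is an isometry on each $\Delta_l$ with $l>j$. This is clear for $j=0$. Assume it for $j-1$. Lemma 3, with $\Delta=\Delta_j$, shows that $(F^j_t)$ is a $C_0$-path. For $l>j$ there are two cases.

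- $\Delta_l$ is disjoint from $\Delta_j$. Then $F^j_t=F^{j-1}_t$ on $\Delta_l$.
- $R_l$ is at least $p$ levels below $R_j$. Then $h^j_t$ maps $\Delta_l$ isometrically into $\Delta_j$, where $F^{j-1}_t$ is an isometry.

This proves the claim.

The path $(F^m_t)$ is supported in $B$ and ends at $T_{R_1}\circ\dots\circ T_{R_m}$. Now run the $p$ paths of the $p$ residue classes one after another, composing each on the right with the map reached so far. Composition on the right preserves (1). Rescaling time from $[0,p]$ to $[0,1]$ gives a $C$-path ending at $f$, with $C=pC_0$. This constant does not depend on the family.

*Infinite families.* Every $C$-path supported in $B$ satisfies
$$|F_t(x)-F_s(x)|\le\big(e^{C|t-s|}-1\big)\operatorname{diam}B. \tag{7}$$
Indeed, if the two points differ, both lie in $B$. Extend the segment from $F_t(x)$ to $F_s(x)$ until it meets $\partial B$ at a point $y$. The path fixes $y$, and the left side of (7) equals $|F_t(x)-y|-|F_s(x)-y|$. Now apply (1).

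A family of disjoint rings is countable. Enumerate it, and let $(H^m_t)$ be the $C$-path just constructed for the first $m$ rings. By (1) with $s=0$ and by (7), the maps $(t,x)\mapsto H^m_t(x)$ from $[0,1]\times B$ to $B$ are equicontinuous. So a subsequence converges uniformly. Extend the limit $F_t$ by the identity outside $B$.

The limit satisfies (1) and $F_0=\mathrm{id}$, so each $F_t$ is bi-Lipschitz. It is onto, because a uniform limit of surjections of the compact set $B$ is a surjection. Finally, for each $x$ we have $H^m_1(x)=f(x)$ for all large $m$. Hence $F_1=f$. ∎

## 5. The maps of Fletcher and Vellis

**Proof of the Corollary.** We check that the map $f$ defined in [FV, §1.2] is covered by the Theorem. By definition, it is the multitwist of pairwise disjoint rings $\phi_j\circ g_{i(j)}(A)$, with $\rho=1-1/L$. The $\phi_j$ are similarities. The $g_i$ are finitely many conformal maps, obtained in [FV, §6.1] by restricting conformal maps of larger annuli. So they are smooth embeddings of $A$.

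Each ring is homotopic to a cuff of a pants decomposition of $\mathbb S^2\setminus X$, so it has points of $X$ on both sides. It is therefore crossed by a segment with endpoints in $X$. Since there are finitely many shapes, its diameter is $O(\operatorname{diam}X)$. Thus all the rings lie in one disc $B$, and the Theorem gives the decomposition of [FV, Theorem 1.4].

By (1) and (7), as $|t-s|\to0$, the maps $F_t\circ F_s^{-1}$ tend uniformly to the identity and their distortion tends to $1$. This is the definition of a bi-Lipschitz path in [FM] and [FV]. So $t\mapsto F_{1-t}$ is the path required by [FV, Theorem 7.1]. ∎

**Remark 1 (the sphere).** The conclusions also hold for the chordal metric $|x-y|\sqrt{\lambda(x)\lambda(y)}$, where $\lambda(z)=2/(1+|z|^2)$. Since $\log\lambda$ is $1$-Lipschitz, (1) and (7) bound the chordal distortion of $F_t\circ F_s^{-1}$ by $1+C'|t-s|$. Here $C'$ depends only on $C$ and $\operatorname{diam}B$.

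**Remark 2 (boundary regularity).** The Theorem also holds if the models are only bi-Lipschitz on $A$ and holomorphic in its interior. This is not needed above, but it covers the weaker reading of "bi-Lipschitz conformal map" in [FV].

Let $\beta_0$ be the continuous function on $[\rho,1]$ that is $1$ on the first third, affine on the middle third and $0$ on the last third. Put $\gamma=\beta-\beta_0$. Then $f=f_\gamma\circ f_{\beta_0}$, where the two factors are defined like $f$ with $\gamma$ and $\beta_0$ in place of $\beta$. The Theorem applies to $f_{\beta_0}$, which is the multitwist of the smooth middle thirds of the rings.

The map $f_\gamma$ is the time-one map of a vector field $v$ that vanishes off the rings. On a model ring,
$$v(g(z))=2\pi i\,\gamma(|z|)\,z\,g'(z).$$
Put $d=\operatorname{dist}(z,\partial A)$. Then $\gamma(|z|)=O(d)$ and $g'=O(1)$, and Cauchy's estimate gives $g''=O(1/d)$. So $v$ is Lipschitz on each ring, with a constant unchanged by similarities, and it vanishes on the boundary of each ring. Hence $v$ is Lipschitz on $\mathbb C$. By Gronwall's inequality its flow satisfies (1), and we concatenate the two paths.
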